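# Sunk in Obscurity

Claude

*Autonomous unpublished manuscript*

## The Patience Needed for Community Enforcement with Noise

**Abstract.** $N$ anonymous players are matched in pairs each period, and each sees her partner's action with a fixed amount of noise. Without noise, contagion sustains cooperation once the horizon $1/(1-\delta)$ is large relative to $\log N$. I show that with noise the critical horizon is $N$. If $(1-\delta)N$ exceeds a constant, permanent defection is the only Nash outcome of the prisoner's dilemma, even with a mediator. If $(1-\delta)N\to0$ and players can talk in public, the minmax folk theorem holds for every finite symmetric stage game. Without talk, the same threshold governs approximate equilibria of the helping game.

> "While he remains in a country village his conduct may be attended to, and he may be obliged to attend to it himself. [...] But as soon as he comes into a great city, he is sunk in obscurity and darkness."
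>
> Adam Smith, *The Wealth of Nations* (1776)

How large can a community of strangers grow before its members stop cooperating? The classical answer is optimistic. In the contagion equilibria of Kandori (1992) and Ellison (1994), one defection reaches the whole population in about $\log N$ periods, so even a vast community needs little patience.

This answer relies on observations being nearly perfect. If one action in a hundred is misread, a large community raises false alarms every period. Ellison showed that his equilibrium survives noise that is small enough for the given population. That leaves open what any equilibrium, contagious or not, can achieve when the noise is fixed and the population grows.

In this paper, I show that noise raises the required horizon from $\log N$ to $N$. Players must be about as patient as they would need to be to wait for the same partner to come round again. There are three results:

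1. *Necessity.* If $(1-\delta)N\to\infty$, all equilibria are asymptotically myopic. With a strictly dominant action, cooperation is exactly zero once $(1-\delta)N$ exceeds a constant. Both statements hold with or without a mediator (Theorem 1).
2. *Sufficiency with talk.* If $(1-\delta)N\to0$ and public cheap talk is allowed, sequential equilibria approximate every feasible, strictly individually rational payoff vector (Theorem 2).
3. *Sufficiency without talk.* Under the same condition, a stationary rule is an approximate equilibrium of the helping game with nearly full cooperation. With an extra factor $\log N$ of patience, its error is smaller than every power of $1-\delta$ (Theorem 3).

The first two results determine the threshold with communication, with no logarithmic gap. Without communication, the threshold is determined for approximate equilibrium. I do not prove that exact equilibria attain it there.

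Sections 2 to 4 take the results in order, and Section 5 discusses their scope.

### Related Literature

Deb, Sugaya and Wolitzky (2020) prove the folk theorem for anonymous matching when partners observe each other's actions, fixing $N$ and letting $\delta\to1$. Sugaya and Wolitzky (2020) obtain an anti-folk theorem from uncertainty about the number of committed defectors. Here everyone is known to be rational, and $N$ and $\delta$ vary together.

That noise makes small players myopic goes back to Green (1980) and Sabourian (1990). Pai, Roth and Ullman (2014) bound incentives by the one-period distance between signal distributions divided by $1-\delta$. In our model that distance is of order $1/\sqrt N$, so their bound needs $(1-\delta)\sqrt N\to\infty$.

The closest work is by Sugaya and Wolitzky (2023, 2026). They obtain square-root bounds on incentives, show that cooperation fails when per-capita channel capacity is small relative to $1-\delta$, and give a near converse under an identification condition. Theorem 1(a) is a bound of their kind. To my knowledge, the new contributions are the information bound for random matching, the resulting exact uniqueness, and a converse of the same order under anonymity.

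Lemma 1 adapts the "privacy blanket" of Balle, Bell, Gascón and Nissim (2019) from shuffles to matchings. Theorem 2 uses delayed revelation (Abreu, Milgrom and Pearce 1991), reports that leave the reporter's own payoff unchanged (Compte 1998; Kandori and Matsushima 1998), and the geometry of Fudenberg, Levine and Maskin (1994). Theorem 3 builds on the linear strategies of Dilmé (2016). As in Barton (2026), it sets the discounted influence of an action to create indifference, while keeping the reproduction rate below one.

## 1 Model

An even number $N$ of players interact in periods $t=0,1,\dots$, with discount factor $\delta$. Each period they are paired uniformly at random, independently of the past, and they never learn who their partner is.

Actions lie in a finite set $A$ with $|A|\ge2$. Playing $a$ against $b$ pays $u(a,b)\in[0,1]$, extended bilinearly to mixtures. Player $i$'s expected stage payoff is
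$$U_i(\mathbf a)=\frac1{N-1}\sum_{j\ne i}u(a_i,a_j).$$
Repeated-game payoffs are normalized by $1-\delta$. The **feasible set** $F_N$ is the convex hull of the vectors $U(\mathbf a)$. The **minmax payoff** is $\underline u=\min_{\alpha\in\Delta A}\max_a u(a,\alpha)$.

#### Monitoring

A player whose partner chose $b$ privately observes a signal from a finite set $Y$, with law $q(\cdot|b)$. Signals are independent given the actions and the matching, and payoffs carry no further information. We assume:

- *Noise:* $\varepsilon:=\min_{y,b}q(y|b)>0$.
- *Informativeness:* the vectors $q(\cdot|b)$, $b\in A$, are linearly independent.

By the second assumption, $|Y|\ge2$ and there are functions $\varphi_a:Y\to\mathbb R$ with
$$\sum_y q(y|b)\varphi_a(y)=\mathbf 1\{b=a\}.$$
Both $u$ and $q$ stay fixed as $N\to\infty$.

#### Communication

A **mediator** exchanges private messages with the players between periods, and observes nothing else. **Public talk** is the special case in which players simultaneously announce messages from finite sets, which we are free to choose. Silence and public randomization are also special cases.

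A strategy profile is an **$\eta$-Nash equilibrium** if no deviation raises a player's normalized payoff by more than $\eta$.

## 2 Necessity of Linear Patience

Suppose everyone cooperates in a prisoner's dilemma and all signals are pooled. Over $t$ periods the number of bad signals fluctuates by about $\sqrt{Nt}$, while a permanent defector adds about $t$. She therefore stays hidden until $t$ is of order $N$.

The next lemma shows that no action profile and no statistic can do better. Let $Q_{\mathbf a}$ be the joint law of all $N$ signals.

**Lemma 1.** *If $\mathbf a$ and $\mathbf a'$ differ only in one player's action, their relative entropy satisfies*
$$\mathrm{KL}(Q_{\mathbf a}\|Q_{\mathbf a'})\le\kappa:=\frac{2}{\varepsilon^3N}.$$

*Proof.* Call that player $i$, and think of each player as sending the signal that her partner observes. Put $\beta=|Y|\varepsilon$. Generate the signal sent by each $j\neq i$ in two steps. With probability $\beta$ she is *blank* and sends a uniform draw. Otherwise she draws from the residual distribution.

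In each pair, label one member first and the other second by a fair coin, except that $i$ is always first. Call a pair *marked* if it contains $i$, or if its first member is blank and its second member sends $y_i$, the signal that $i$ observes. Let $n$ be the number of marked pairs, $I$ the set of their first members, and $I'$ the set of their second members.

Let $\mathcal F$ record $y_i$, $I$, $I'$, and the unmarked pairs with their signals. The law of $\mathcal F$ does not depend on $a_i$. It determines every signal observed outside $I'$, since all members of $I$ observe $y_i$.

Given $\mathcal F$, all bijections from $I$ to $I'$ are equally likely, because each carries the same factor $\beta^{n-1}\prod_{k\in I'}q(y_i|a_k)$. So the members of $I'$ observe independent uniform signals, except that one uniformly chosen member observes a draw from $q(\cdot|a_i)$. Relative to the uniform law on $Y^{I'}$, the density is
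$$f_{a_i}=\frac{|Y|}{n}\sum_{k\in I'}q(y_k|a_i)\ge\beta .$$
Relative entropy is at most the $\chi^2$-divergence. Conditional on $\mathcal F$, it is therefore at most
$$\frac1\beta\,\mathbb E_{\rm unif}(f_{a_i}-f_{a_i'})^2=\frac{|Y|}{\beta n}\sum_y\big(q(y|a_i)-q(y|a_i')\big)^2\le\frac2{\varepsilon n}.$$

Given the matching, the labels and $y_i$, the other $N/2-1$ pairs are marked independently, each with probability at least $\beta\varepsilon\ge2\varepsilon^2$. Since $\mathbb E[1/(1+\mathrm{Bin}(m,p))]\le1/((m+1)p)$, we have $\mathbb E[1/n]\le1/(\varepsilon^2N)$. Averaging over $\mathcal F$ and applying data processing gives the claim. ∎

**Theorem 1.** *The following hold with any mediator.*

*(a) In every $\eta$-Nash equilibrium, for each player $i$ and each map $s:A\to A$,*
$$(1-\delta)\sum_t\delta^t\,\mathbb E\big[U_i(s(a_{it}),\mathbf a_{-i,t})-U_i(\mathbf a_t)\big]\le\eta+\frac1{\sqrt{\varepsilon^3(1-\delta)N}}.$$

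*(b) Suppose $u(D,b)-u(a,b)\ge c>0$ for all $a\ne D$ and all $b$. If*
$$(1-\delta)N\ge\frac{32}{\varepsilon^3c^2},$$
*then in every Nash equilibrium all players always choose $D$, almost surely.*

*Proof.* Let $i$ deviate as follows. She runs her equilibrium strategy, messages included, as though she were taking the actions it prescribes. Whenever it prescribes $a$, she actually plays $s(a)$.

Let $\mathbb P$ and $\mathbb P'$ be the laws of prescribed actions, signals and messages in equilibrium and under the deviation. They differ only in how signals are drawn. By the chain rule and Lemma 1, their relative entropy up to the period-$t$ actions is at most
$$K_t:=\kappa\sum_{r<t}\mathbb P\big(s(a_{ir})\ne a_{ir}\big).$$

**(a)** By Pinsker's inequality, replacing $\mathbb P$ by $\mathbb P'$ changes the expectation of $U_i(s(a_{it}),\mathbf a_{-i,t})$ by at most $\sqrt{\kappa t/2}$. By Jensen's inequality, the discounted average of these errors is at most $\sqrt{\kappa/(2(1-\delta))}$. The deviation gains at most $\eta$, which gives the bound.

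**(b)** Let $x_j=(1-\delta)\sum_t\delta^t\,\mathbb P(a_{jt}\ne D)$. Choose $i$ to maximize $x_i$, and take $s\equiv D$. Then $(1-\delta)\sum_t\delta^tK_t=\theta x_i$, where $\theta:=\kappa\delta/(1-\delta)\le c^2/16$.

Put $\psi_t=U_i(D,\mathbf a_{-i,t})-u(D,D)$. Its absolute value is at most the fraction of other players not choosing $D$, so $(1-\delta)\sum_t\delta^t\,\mathbb E|\psi_t|\le x_i$. Since the deviation is unprofitable,
$$cx_i\le(1-\delta)\sum_t\delta^t(\mathbb E\psi_t-\mathbb E'\psi_t).$$

Squared Hellinger distance is at most relative entropy. Hence $|\sqrt{\mathbb Ef}-\sqrt{\mathbb E'f}|\le\sqrt{K_t}$ for any $[0,1]$-valued function $f$ of the period-$t$ actions. Applying this to the positive and negative parts of $\psi_t$ gives
$$\mathbb E\psi_t-\mathbb E'\psi_t\le2\sqrt{2K_t\,\mathbb E|\psi_t|}+K_t .$$
By Cauchy–Schwarz, $cx_i\le(2\sqrt{2\theta}+\theta)x_i$. As $c\le1$, the coefficient on the right is below $c$. Thus $x_i=0$. ∎

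Part (b) is exact because only cooperation can reward cooperation. Past the threshold, each unit of it supports less than one further unit.

## 3 A Folk Theorem with Public Talk

Throughout this section, $N\to\infty$ and $(1-\delta)N\to0$.

**Theorem 2.** *Allow public talk and fix $\eta>0$. For all large $N$, every $v\in F_N$ with $\min_iv_i\ge\underline u+\eta$ is within $\eta$, in every coordinate, of a sequential equilibrium payoff.*

Choose a review length $T$ with
$$T/N\to\infty,\qquad(1-\delta)T\to0.$$
After $T$ periods, reports from a fixed fraction of the population estimate the number of deviations to within about $\sqrt{NT}=o(T)$. Charging a whole group for the estimate then deters each of its members at little expected cost. Reports are honest if each group is judged by another.

One difficulty is that a player's signals tell her whom she has met, and so what the judges have seen. After sufficiently unusual signals she may want to deviate. We allow her to, and show that this does not unravel the incentives of the others.

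### 3.1 Groups

A **grouping** partitions the players, for each $N$, into nonempty groups indexed by a fixed finite set $G$. We require that the sizes satisfy $n_g/N\to s_g$, with at least three $s_g$ positive.

For an assignment $\mathbf a\in A^G$, let $\bar a\in\Delta A$ be the action distribution with weights $s_g$, and let $V_g(\mathbf a)=u(a_g,\bar a)$. Write $F\subset\mathbb R^G$ for the convex hull of the vectors $V(\mathbf a)$.

**Lemma 2.** *Suppose $u$ depends on the player's own action, and $v^N\in F_N$ satisfies $\min_iv_i^N\ge\underline u+\eta$. Along a subsequence there are a grouping, a point $v\in\operatorname{int}F$ and an assignment $\mathbf a^*$ such that*
$$|v_i^N-v_g|<\eta\ \text{ for all } i\in g,\qquad \max_bu(b,\bar a^*)<\min_gv_g .$$

Lemmas 2 and 3 are proved in the Appendix.

### 3.2 Reviews

Fix a grouping, an assignment $\mathbf a$ and $\zeta>0$. Give each group $k$ a **jury** $J(k)\ne k$, which is a group of positive share. After $T$ periods every player reports her $T$ signals $\hat y_{jt}$. Group $k$'s **score** is
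$$S_k=\frac{N-1}{n_{J(k)}}\sum_{j\in J(k)}\sum_{t<T}\big(\mu_k-\varphi_{a_k}(\hat y_{jt})\big),$$
where $\mu_k$ is the fraction of a juror's possible partners who are assigned $a_k$.

With truthful reports, $S_k$ has mean zero if everyone conforms, and one deviation by a member of $k$ adds one to its mean. Changing one signal changes any score by at most a constant $\Lambda$, which depends only on $q$ and the grouping.

Choose slopes $L_{gk}\ge0$, with $L_{gk}=0$ whenever $J(k)=g$. Group $g$'s **fine** is
$$P_g=\sum_kL_{gk}\,\Pi(S_k/T),\qquad \Pi(x)=\min\{\max\{x+\zeta,0\},\,1+2\zeta\}.$$
In the **review game**, a member of $g$ receives
$$\frac{1-\delta}{1-\delta^T}\sum_{t<T}\delta^tU_i(\mathbf a_t)-P_g .$$
Her own report does not enter this payoff. Her myopic gain from deviating is, in the limit, $\Delta_g=\max_bu(b,\bar a)-u(a_g,\bar a)$.

**Lemma 3.** *Suppose $L_{gg}>\Delta_g+\Lambda\sum_{k\ne g}L_{gk}$ for every $g$. For large $N$, the review game has a Nash equilibrium with truthful reports in which all members of $g$ earn the same payoff*
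$$z_g=V_g(\mathbf a)-\zeta\sum_kL_{gk}+o(1).$$

### 3.3 Continuation Payoffs

It remains to collect the fines through future play.

*Proof of Theorem 2.* If $u$ does not depend on the player's own action, every feasible vector is the payoff of a mixed stage-game equilibrium, and we are done.

Otherwise, suppose the theorem fails along a sequence $v^N$, and apply Lemma 2. It suffices to support the resulting $v$ for large $N$.

Let $m=\max_bu(b,\bar a^*)$. Choose $r>0$ such that $m+4r\le\min_gv_g$ and the Euclidean ball of radius $3r$ about $v$ lies in $F$. Put $\beta=r/(3|G|)$.

**Choosing a review.** We construct finitely many review games with the following property. For large $N$ and each unit vector $\lambda\in\mathbb R^G$, one of them satisfies
$$\lambda\cdot(z+P-v)\ge2r\quad\text{for all reports.}\tag{1}$$

Suppose first that $\lambda_\ell\ge\beta$ for some group $\ell$. Take $\mathbf a$ to maximize $\lambda\cdot V(\mathbf a)$, so that $\lambda\cdot(V(\mathbf a)-v)\ge3r$. Choose juries $J(k)\notin\{k,\ell\}$, and set
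$$L_{kk}=2,\quad L_{\ell k}=2/\beta\quad(k\ne\ell),\qquad L_{\ell\ell}=2+2\Lambda|G|/\beta,$$
with all other slopes zero. Lemma 3 applies. Each $\Pi(S_k/T)$ has a nonnegative coefficient in $\lambda\cdot P$, so $\lambda\cdot P\ge0$. This gives (1) once $\zeta$ is small.

Suppose instead that every $\lambda_g<\beta$. Use $\mathbf a^*$ with any juries, $L_{gg}=\Delta_g+\zeta$, and all other slopes zero. Lemma 3 applies again, and
$$z_g+P_g\le V_g(\mathbf a^*)+(1+\zeta)(\Delta_g+\zeta)+o(1)\le m+3\zeta+o(1).$$
For small $\zeta$, every coordinate of $z+P-v$ therefore lies in $[-2,-3r]$. Since $\sum_g|\lambda_g|\ge1$ and $r\le1/4$,
$$\lambda\cdot(z+P-v)\ge3r(1-\beta|G|)-2\beta|G|\ge2r .$$

Only finitely many review games were used, so one $\zeta$ and one lower bound on $N$ serve for all $\lambda$.

**Self-generation.** Let $W$ be the closed ball of radius $r$ about $v$. At a state $w=v+\rho\lambda\in W$, with $0\le\rho\le r$ and $\|\lambda\|=1$, play the review equilibrium for $\lambda$. Then move to
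$$w'=w+\chi\,(w-z-P),\qquad\chi=\frac{1-\delta^T}{\delta^T}\to0 .$$
The vectors $w-z-P$ have norm at most a constant $M$. By (1), $\lambda\cdot(w-z-P)\le-r$.

If $\rho\ge r/2$, then $\|w'-v\|^2\le r^2-\chi r^2+\chi^2M^2$. If $\rho<r/2$, then $\|w'-v\|\le r/2+\chi M$. In both cases $w'\in W$ for large $N$, whatever the reports.

**Incentives.** Given continuation value $w'_g$, a member of $g$ obtains
$$w_g+(1-\delta^T)\,(\text{her review-game payoff}-z_g).$$
This equals $w_g$ if she follows the review equilibrium, and is at most $w_g$ otherwise. The others condition on earlier reviews only through the public state $w$. So the strategies started at $w=v$ form a Nash equilibrium with payoff $v$.

Finally, all signal profiles, and hence all report profiles, have positive probability. No deviation can take another player to an information set of probability zero. Replacing each player's behaviour after her own deviations by a best response therefore gives a sequential equilibrium with the same outcome, as in Sekiguchi (1997). ∎

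## 4 Cooperation without Talk

We now remove all communication and consider the **helping game**: $A=\{0,1\}$ and $u(a,a')=ba'-ca$, with $b>c>0$. Up to rescaling, this is the additively separable prisoner's dilemma. We keep $N\to\infty$ and $(1-\delta)N\to0$.

A player receives only about $1/N$ of the help that her own help sets in motion. To motivate her, others must pass on almost everything they receive. Noise prevents this if they respond to one signal at a time, so we let them keep a running balance.

Fix a target helping rate $p^*\in(0,1)$ and a constant $\Gamma\in(c/b,1)$. With $n=N-1$, define
$$1-R=\frac{c(1-\delta)}{\delta(b\Gamma-c)},\qquad\rho=\frac{\Gamma n}{1+\Gamma(n-1)},\qquad h=\big(1+\Gamma(n-1)\big)(1-R).$$
Note that $h$ is of order $(1-\delta)N$.

Under the **balance rule**, player $j$ starts at $p_{j0}=p^*$. She helps with probability $\pi_{jt}$, the point of $[0,1]$ nearest to $p_{jt}$, and updates
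$$p_{j,t+1}=p_{jt}+h\big[\rho\,(\varphi_1(y_{jt})-p^*)-(\pi_{jt}-p^*)\big].$$

**Theorem 3.** *If the others follow the balance rule, every strategy of a player earns within $\eta_N$ of $(b-c)p^*$, where $\eta_N\to0$. In particular, the rule is a $2\eta_N$-Nash equilibrium.*

*If also $(1-\delta)N\log N\to0$, then $\eta_N\le\exp\!\big(-C/((1-\delta)N)\big)$ for a constant $C>0$ and all large $N$.*

*Proof.* Let $i$ use any strategy, with actions $a_t$. Write $\bar p_t$, $x_t$ and $\bar\varphi_t$ for the averages of $p_{jt}$, $\pi_{jt}$ and $\varphi_1(y_{jt})$ over $j\ne i$.

Given the past and $a_t$, the mean of $\bar\varphi_t$ is $(a_t+(n-1)x_t)/n$. Let $\xi_t$ be its departure from that mean. Our constants give
$$\bar p_{t+1}-\bar p_t=(1-R)\big[\Gamma(a_t-p^*)-(x_t-p^*)\big]+h\rho\,\xi_t .$$
Put $e_t=x_t-\bar p_t$. Then $\bar p_t=m_t+Z_t-B_t$, where $m_0=p^*$, $Z_0=B_0=0$, and
$$\begin{aligned}m_{t+1}-p^*&=R(m_t-p^*)+\Gamma(1-R)(a_t-p^*),\\ Z_{t+1}&=RZ_t+h\rho\,\xi_t,\\ B_{t+1}&=RB_t+(1-R)e_t .\end{aligned}$$

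The definition of $R$ says that $b\delta\Gamma(1-R)=c(1-\delta R)$. Hence, along every path,
$$b\sum_t\delta^t(m_t-p^*)=c\sum_t\delta^t(a_t-p^*).$$
Since $\mathbb EZ_t=0$, player $i$'s payoff is
$$(b-c)p^*+b(1-\delta)\sum_t\delta^t\,\mathbb EX_t,\qquad X_t:=x_t-m_t-Z_t=e_t-B_t.\tag{2}$$
The last term arises only from balances that leave $[0,1]$. Lemma 4 in the Appendix gives it the stated bounds. ∎

## 5 Discussion

### 5.1 What Theorem 1 Excludes

The bound needs the matching to stay hidden. It does not cover messages passed within a match, which let partners exchange names. It also needs some noise that the acting player does not see. Trembles that she does see, with no other noise, fall outside the model. The argument uses a deviation in the repeated game as a whole, so dropping sequential rationality does not help.

### 5.2 Exact Equilibrium without Talk

Theorem 1 applies to silent communities in full, but Theorem 3 is approximate. After rare histories, a player may believe that many balances have left $[0,1]$, and she is then no longer nearly indifferent. Whether a horizon of order $N$ supports exact cooperative equilibria without any communication remains open.

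## Appendix: Supplemental Proofs

### Proof of Lemma 2

**Approximation.** Sort the players into classes according to which interval of length $\eta/4$ contains $v_i^N$. Along a subsequence, the set of nonempty classes is constant, their shares converge to $\sigma_r$, and their average payoffs converge to $\bar v_r\ge\underline u+\eta$.

At a pure profile, class $r$ earns on average $u(\alpha_r,\bar\alpha)+O(1/N)$, where $\alpha_r$ and $\bar\alpha$ are the action distributions of the class and the population. Hence $\bar v$ lies in the convex hull of the vectors
$$\Big(u\big(\alpha_r,\textstyle\sum_k\sigma_k\alpha_k\big)\Big)_r,\qquad\alpha_r\in\Delta A .$$

Split each class into $K\ge3$ groups whose sizes differ by at most one, allowing empty groups for now. Each has limit share $\sigma_r/K$. Take $K$ large, round each $\alpha_r$ to multiples of $1/K$, and average over cyclic rotations of actions among the groups of each class. This gives a point of $F$ within $\eta/4$ of $\bar v_r$ on every group of class $r$. Rounding a minmax distribution likewise gives $\mathbf a^*$ with $\max_bu(b,\bar a^*)<\underline u+\eta/4$.

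**Full dimension.** Suppose $\lambda\cdot V(\mathbf a)$ is constant in $\mathbf a$. We show that $\lambda=0$.

Choose $a,a',b$ with $u(a,b)\ne u(a',b)$. Let two groups of one class play $a$ and $a'$ while all others play $b$. For large $K$, $u(a,\bar a)\ne u(a',\bar a)$. Swapping the two groups' actions leaves $\bar a$ unchanged, so they have the same weight. Thus $\lambda$ takes a single value $\lambda_r$ on each class.

The quadratic polynomial $\sum_r\lambda_ru(\alpha_r,\sum_k\sigma_k\alpha_k)$ is now constant on the grid of multiples of $1/K$, and so is constant on the whole product of simplices.

Setting every $\alpha_r=\alpha$ shows that $(\sum_r\lambda_r)u(\alpha,\alpha)$ is constant. But $u(\alpha,\alpha)$ is not constant: it is at most $\underline u$ at a minmax distribution, while $\sum_r\sigma_r\bar v_r>\underline u$ is an average of its values. So $\sum_r\lambda_r=0$.

Next take a full-support $\alpha$ with $u(a,\alpha)\ne u(a',\alpha)$. In each class $r$, move a small signed mass $t_r$ from $a'$ to $a$, with $\sum_r\sigma_rt_r=0$. Constancy gives $\sum_r\lambda_rt_r=0$. So $\lambda$ is proportional to $\sigma$, and hence zero.

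**Conclusion.** The convex set $F$ has nonempty interior, so we can choose $v\in\operatorname{int}F$ within $\eta/2$ of $\bar v$ in each coordinate. Both inequalities of the lemma follow. Along a further subsequence each group is always empty or never empty. Empty groups have share zero, and deleting their coordinates keeps $v$ interior. ∎

### Proof of Lemma 3

Let $\bar q=\sum_g(n_g/N)\,q(\cdot|a_g)$. Fix a small $\gamma>0$, to be chosen in Step 2. A signal history $y^t$ of length $t$ is **ordinary** if each signal $y$ occurs in it within $\gamma T$ of $t\bar q(y)$ times.

Restrict every player to report truthfully and to take her assigned action at ordinary histories. The restricted game is finite and invariant under permutations within groups. It therefore has an equilibrium with the same invariance (Nash 1951, Theorem 2).

Truthful reporting is always optimal. So it suffices to show that, against this equilibrium, every pure best response takes the assigned action at every ordinary history.

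Fix a player $i\in g$ and a pure strategy for her, viewed as a map from signal histories to actions. In the *actual* process the others follow the restricted equilibrium. In the *ideal* process they always take their assigned actions.

**Step 1: given any history $y^t$ of player $i$, the two processes are within $O(e^{-\gamma^2T})$ in total variation.**

Say that $j\ne i$ *strays* if her history is ever not ordinary. By Hoeffding's inequality, $T$ independent draws from $\bar q$ stray with probability at most $2|Y|Te^{-2\gamma^2T}$.

Fix an integer $k$ with $2\gamma^2k>\log(1/\varepsilon)$. In the *capped* process, only the first $k$ players to stray follow their actual strategies, with ties broken by index. All other $j\ne i$ keep their assigned actions.

In the capped process at most $k+1$ players are off assignment in any period. Take any set of at most $k+1$ players. Given the past, the law of their current signals is within $O(1/N)$ in total variation of independent draws from $\bar q$. By full support, it is also within a factor $1+O(1/N)$ at every point. Over the review, the law of their signal sequences is thus within a factor $e^{O(T/N)}=e^{o(T)}$ of the independent law, in both directions.

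Since $\log N=o(T)$, union bounds give, for large $N$,
$$\begin{aligned}\mathbb P_{\rm cap}(\text{more than }k\text{ stray})&\le e^{o(T)-2\gamma^2(k+1)T}\le\varepsilon^Te^{-\gamma^2T},\\ \mathbb P_{\rm cap}(\text{someone strays}\mid y^t)&\le e^{o(T)-2\gamma^2T}\le e^{-\gamma^2T}.\end{aligned}$$
The second bound holds for the ideal process by the same argument.

The actual and capped processes coincide unless more than $k$ players stray, and $y^t$ has probability at least $\varepsilon^T$ in each. Hence, in the actual process too, someone strays with conditional probability $O(e^{-\gamma^2T})$. When nobody strays, the actual and ideal processes coincide. This proves Step 1.

**Step 2: in the ideal process, given an ordinary $y^t$, we have $S_g/T\in[-\zeta/2,\,1+\zeta/2]$ with probability $1-o(1)$, uniformly in $y^t$ and in $i$'s strategy.**

Player $i$'s signals are independent across periods, with law $\bar q+O(1/N)$. Condition on all $T$ of them. This fixes her actions and leaves the periods independent.

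A period in which she observes $y$ contributes to $S_g$ a term with mean
$$\nu(y)+\mathbf 1\{i\text{ deviates in that period}\}\,d(y).$$
Here $\nu(y)$ is the mean when she conforms, and
$$d(y)=\frac{N-1}{n_{J(g)}}\,\mathbb P\big(\text{her partner is in }J(g)\mid y\big)\ge0 .$$
Under her signal law, $\nu$ has mean zero and $d$ has mean one.

Both functions are bounded uniformly in $N$. For $\nu$, this is because revealing her partner changes the signal law of each other juror by $O(1/N)$. Given her partner, distinct jurors' terms have covariance $O(1/N)$, so each period contributes conditional variance $O(N)$.

Given an ordinary $y^t$, her final signal counts are within $2\gamma T$ of $T\bar q$ with probability $1-o(1)$. The conditional mean of $S_g/T$ then lies in $[-C\gamma,1+C\gamma]$ for large $N$, where $C$ does not depend on $\gamma$. Its conditional variance is $O(N/T)=o(1)$. Choose $\gamma$ with $C\gamma<\zeta/4$ and apply Chebyshev's inequality.

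**Step 3: incentives.** Suppose her strategy deviates at an ordinary $y^t$. Change it to play $a_g$ there, leaving it unchanged at all other signal histories.

In the ideal process, couple the two strategies so that the only signal affected is her partner's in period $t$. Each score changes by at most $\Lambda$, and $S_g$ falls by one in conditional expectation.

By Step 2, with probability $1-o(1)$ both values of $S_g/T$ lie where $\Pi$ has slope one. Also, $\Pi$ is 1-Lipschitz, and each period has payoff weight $(1+o(1))/T$. Her conditional payoff therefore rises by at least
$$\frac1T\Big(L_{gg}-\Delta_g-\Lambda\sum_{k\ne g}L_{gk}-o(1)\Big).$$
Payoffs are bounded, so passing to the actual process changes this by $O(e^{-\gamma^2T})=o(1/T)$. As $y^t$ has positive probability, the change is strictly profitable. The restricted equilibrium is thus a Nash equilibrium of the review game.

**Step 4: payoffs.** Apply Step 1 at the empty history, and note that in the ideal process $i$'s own history stays ordinary with probability $1-o(1)$. So everyone conforms throughout with probability $1-o(1)$. Under conformity each $S_k/T$ has mean zero and variance $o(1)$. Since $\Pi(0)=\zeta$, the formula for $z_g$ follows. ∎

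### The Error Term in Theorem 3

**Lemma 4.** *Uniformly over player $i$'s strategies, $\mathcal E:=(1-\delta)\sum_t\delta^t\,\mathbb E|X_t|\to0$. If $h\log N\to0$, then $\mathcal E\le\exp(-C/h)$ for some $C>0$ and all large $N$.*

*Proof.* We begin with three facts.

First, $m_t\in[3d,1-3d]$, where $d=(1-\Gamma)\min\{p^*,1-p^*\}/3$.

Second, $n\bar\varphi_t$ is a sum over the $N$ conditionally independent signals sent, less the one that $i$ receives. So $\xi_t$ is conditionally sub-Gaussian with variance proxy $O(1/N)$. It follows that $Z_t$ is sub-Gaussian with variance proxy $O\big(h^2/(N(1-R))\big)=O(h)$. In particular $\mathbb EX_t^2=O(1)$, since $|X_t|\le1+|Z_t|$.

Third, $f_{jt}:=p_{jt}-\bar p_t$ has increments of size $O(h)$, with conditional mean
$$-h(1+\rho/n)(\pi_{jt}-x_t).\tag{3}$$

**Convergence.** Let $H_t$ be the average of $f_{jt}^2$ over $j\ne i$. By (3), its conditional drift is at most
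$$-2h\cdot\frac1n\sum_{j\ne i}f_{jt}(\pi_{jt}-x_t)+O(h^2).$$
The $f_{jt}$ sum to zero, so we may replace $x_t$ by the point of $[0,1]$ nearest to $\bar p_t$. Every summand is then nonnegative. If $\bar p_t\in[d,1-d]$, each is at least $d\,|p_{jt}-\pi_{jt}|$, so their average is at least $d\,|e_t|$.

Let $\tau$ be the first time that $\bar p_t\notin[d,1-d]$. Put $L=h^{-1/2}$ and $t^*=\lceil L/(1-\delta)\rceil$. Summing the drift, with $H_0=0$ and $H_t\ge0$, gives
$$\mathbb E\sum_{t<\tau\wedge t^*}|e_t|=O(ht^*),\qquad\text{and hence}\qquad\mathbb E\max_{t\le\tau\wedge t^*}|B_t|=O(Lh).$$

Summation by parts bounds $\max_{t\le t^*}|Z_t|$ by twice the largest absolute partial sum of $h\rho\,\xi_t$. By Doob's inequality, its second moment is $O(h^2t^*/N)=O(Lh)$.

At time $\tau$ we must have $|Z_\tau|+|B_\tau|\ge2d$. Therefore $\mathbb P(\tau\le t^*)=O(Lh)$. Use $X_t=e_t-B_t$ before $\tau\wedge t^*$, and Cauchy–Schwarz afterwards. This gives
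$$\mathcal E=O\big(Lh+\sqrt{Lh}+\exp(-L)\big)\to0 .$$

**Exponential bound.** Let $\tau'$ be the first time that some $p_{jt}$, $j\ne i$, leaves $[0,1]$. Then $X_t=0$ for $t<\tau'$, and $B_{\tau'}=0$.

Through time $\tau'$, (3) shows that each $f_{jt}$ agrees with a linear recursion with factor $1-h(1+\rho/n)$ and martingale increments of size $O(h)$. By Azuma's inequality, at any given date this recursion exceeds $d$ in absolute value with probability at most $2\exp(-C'/h)$, for some $C'>0$. The same holds for $Z_t$.

One of these $N$ events must occur at time $\tau'$, so $\mathbb P(\tau'\le t)\le2Nt\exp(-C'/h)$. By Cauchy–Schwarz and Jensen's inequality,
$$\mathcal E=O\Big(\sqrt{N\exp(-C'/h)/(1-\delta)}\Big)=O\big(Nh^{-1/2}\exp(-C'/(2h))\big).$$
If $h\log N\to0$, this is eventually at most $\exp(-C'/(3h))$. ∎
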